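\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem:lehmer}{Theorem~\ref{T:lehmer}}
\newtheorem*{theorem:ramification}{Theorem~\ref{T:ramification}}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\oK}{\overline{K}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}

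\begin{document}

\title[The Lehmer conjecture for inseparable lifts of Frobenius]{The dynamical Lehmer conjecture for \\ inseparable lifts of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37P30; Secondary 11G50, 11G09, 11G10}


\begin{abstract}
The dynamical Lehmer conjecture predicts that a non-preperiodic point of degree $d$ has canonical height at least $c/d$. We prove it, for all algebraic points, for every inseparable rational map over a global function field that has purely inseparable good reduction at some place. The proof rests on an inequality between heights and discriminants that holds for all endomorphisms of projective space factoring through Frobenius. This inequality also gives the bound $c/d$ for sufficiently ramified points on arbitrary abelian varieties over function fields of characteristic $p$, and on Drinfeld modules of special characteristic and any rank.
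\end{abstract}

\keywords{Lehmer problem, canonical heights, inseparable maps, Cartier operator, Drinfeld modules}

\maketitle

\section{Introduction} \label{S:Intro}

\subsection{Background}
Let $f$ be a rational map of degree at least $2$ over a global field $K_0$, and let $\hh_f$ be its canonical height~\cite{CallSilverman}. The dynamical Lehmer conjecture asserts that there is $c>0$ such that
\begin{equation} \label{E:lehmer}
  \hh_f(P) \geqslant \frac{c}{[K_0(P):K_0]}
\end{equation}
for every algebraic point $P$ that is not preperiodic. For number fields see~\cite[Conj.~3.25]{SilvermanADS}; the map $x^2$ gives Lehmer's original question. In characteristic $p$ the problem goes back to Denis~\cite{Denis}, who posed it for Drinfeld modules. Iterated preimages of a fixed non-preperiodic point show that the dependence on the degree cannot be improved.

Over a function field, \eqref{E:lehmer} is immediate when $f$ has good reduction everywhere. Otherwise the known estimates lose either a power of the degree $d$ or a slowly growing factor. Dobrowolski~\cite{Dobrowolski} treated $x^2$ up to a power of $\log d$ by means of Frobenius congruences. Mello has recently used congruences whose modulus grows along an orbit to obtain Dobrowolski-type bounds for polynomials over number fields that reduce to Frobenius~\cite{MelloPoly}, and the exponent $1+o(1)$ for elliptic curves with a supersingular prime~\cite{MelloEll}. Habegger and Schmidt proved bounds of order $d^{-2}$ for certain postcritically finite polynomials (see \cite{HS24}, \cite{HS26}). Over function fields there are polynomial bounds for Drinfeld modules due to Ghioca~\cite{Ghioca}, Dobrowolski-type bounds for special classes of them (see \cite{Demangos}, \cite{Denis}), and bounds of order $d^{-2}$ for elliptic curves~\cite{SilvermanFF}. For abelian surfaces see~\cite{LooperSilverman}.

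\subsection{Lifts of Frobenius}
Our main result establishes \eqref{E:lehmer}, with no loss and no condition on the point, for the following class of maps.

\begin{theorem:lehmer}
Let $K_0$ be a global function field, and let $f \in K_0(x)$ have degree at least $2$. Suppose that \textup{(i)} $f'=0$, and \textup{(ii)} at some place of $K_0$ the map $f$ has good reduction and the reduced map is purely inseparable. Then there is $c>0$ such that
\[
  \hh_f(P) \geqslant \frac{c}{[K_0(P):K_0]}
\]
for every non-preperiodic point $P \in \PP^1(\oK_0)$.
\end{theorem:lehmer}

An example is $x^9+tx^6$ over $\FF_3(t)$ (see \S\ref{SS:examples}). No group structure is required, and $f$ may have any reduction at the other places. The point $P$ may be inseparable over $K_0$, and its degree may drop along its orbit. For separable points we prove the same bound on $\PP^N$ (Theorem~\ref{T:separable}).

\subsection{Heights and ramification}
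Without hypothesis (ii) we can still bound the height in terms of ramification. Let $K$ be a function field in one variable over an algebraically closed field of characteristic $p$. For a finite set $S$ of places, let $K_S$ be the maximal separable extension of $K$ unramified outside $S$. For a separable point $P$, let $\delta(P)$ be the degree of the prime-to-$S$ part of the discriminant of $K(P)/K$, divided by $[K(P):K]$.

\begin{theorem:ramification}
Let $Q>1$ be a power of $p$, and let $f\colon \PP^N \to \PP^N$ be a morphism over $K$ given by forms of degree $D$ lying in $K[X_0^Q, \dots, X_N^Q]$. There are a finite set $S$ and a constant $\kappa$ such that, for all $P \in \PP^N(\Ks)$ and $j \geqslant 0$,
\[
  Q^j\, \delta(f^j(P)) \leqslant 2\kappa + 2D^j\, [K_S(P):K_S]\, \hh_f(P).
\]
\end{theorem:ramification}

For an arbitrary abelian variety over $K$ and a suitable $S$, we deduce that
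\[
  \hh(P) \geqslant c\cdot \frac{\min\{\delta(P), \delta(P)^2\}}{[K_S(P):K_S]}
\]
(Theorem~\ref{T:abelian}). There is a similar bound for Drinfeld modules of special characteristic and any rank (Theorem~\ref{T:drinfeld}). In both cases the inequality $\hh \geqslant c/d$ follows for every family of points on which $\delta$ is bounded away from~$0$.

\begin{remark}
We do not prove the dynamical Lehmer conjecture for all maps. For inseparable maps that fail (ii), and for general abelian varieties and Drinfeld modules, our results leave open the points whose fields are nearly unramified outside $S$. The method gives nothing for separable maps such as the Carlitz polynomial.
\end{remark}

The proofs combine two uses of inseparability. Mahler's discriminant inequality~\cite{Mahler} has dynamical versions due to Baker~\cite{Baker} and Looper~\cite{Looper}, with an error of order $\log d$ per point. Starting from the products of iterates that they use, we apply a Cartier operator and reduce the error to a constant. This step is modeled on the way test ideals~\cite{BMS} stand in for Demailly's approximation theorem~\cite{Demailly} in characteristic $p$. Second, each application of $f$ multiplies by $Q$ the order of any congruence at a good place, so a bounded number of iterations overcomes a constant error. The congruences come either from Frobenius, as in \cite{Dobrowolski}, \cite{MelloPoly}, or from ramification. Separating a ramified from an unramified case is familiar from the work of Amoroso and Dvornicich~\cite{AD}.

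\subsection{Outline of the paper}
After fixing conventions in \S\ref{S:Notation}, we construct forms of bounded size in \S\ref{S:Forms} and derive a determinant inequality. Theorem~\ref{T:ramification} is proved in \S\ref{S:Ramification}, and Theorem~\ref{T:lehmer} in \S\ref{S:Lehmer}. Examples, abelian varieties, and Drinfeld modules are treated in \S\ref{S:Applications}.

\section{Notation and preliminaries} \label{S:Notation}

\subsection{Table of notation}
We keep the following symbols fixed.

\medskip
\begin{tabular}{p{0.9truein}@{\hspace{5pt}$=$\hspace{5pt}}p{3.6truein}}
$k$ & an algebraically closed field of characteristic $p>0$. \\
$B$, $g$ & a smooth projective curve over $k$, and its genus. \\
$K$ & the function field $k(B)$. \\
$\oK$, $\Ks$ & an algebraic closure of $K$, and the separable closure in it. \\
$\cO_u$, $\fm_u$ & the valuation ring of a place $u$, and its maximal ideal. \\
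$e(u/v)$ & the ramification index of $u$ over $v$. \\
$X$ & the variables $X_0, \dots, X_N$, where $N \geqslant 1$. \\
$K[X]_n$ & the space of forms of degree $n$. \\
$Q$ & a power of $p$ with $Q>1$.
\end{tabular}

\subsection{Places and canonical heights} \label{SS:heights}
For a place $v$ of $K$ put $|a|_v = \exp(-\ord_v a)$. A place $w$ of $\oK$ is an extension of one of these absolute values, and $\|x\|_w$ is the corresponding maximum norm of a vector $x$. We call $x$ \emph{normalized} at $w$ if $\|x\|_w=1$.

For every finite extension $E/K$, separable or not, $\sum_{u \mid v} e(u/v) = [E:K]$. There is therefore a measure $\mu$ on the places of $\oK$ that gives mass $e(u/v)/[E:K]$ to the set of places above a place $u$ of $E$. The product formula reads $\int \log|a|_w \,d\mu = 0$ for $a \in \oK^{\times}$.

We fix a morphism $f\colon \PP^N \to \PP^N$ and a lift $F=(F_0, \dots, F_N)$ by forms of degree $D$ with no common zero in $\PP^N$. We always assume that
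\begin{equation} \label{E:insep}
  F(X) = G(X_0^Q, \dots, X_N^Q)
\end{equation}
for a tuple $G$ of forms over $K$. The iterate $F^j$ is then a polynomial map in the $X_i^{Q^j}$. A place $v$ is \emph{good} for $F$ if the coefficients of $F$ lie in $\cO_v$ and the reduced forms have no common zero in $\PP^N$. If $w$ lies above a good place, then $\|F(x)\|_w = \|x\|_w^D$, and \eqref{E:insep} gives
\begin{equation} \label{E:contract}
  \|F(x)-F(x')\|_w \leqslant \|x-x'\|_w^Q \quad \text{whenever } \|x\|_w,\ \|x'\|_w \leqslant 1.
\end{equation}

For $x \in \oK^{N+1}$ put $\|x\|_{F,w} = \lim_{j} \|F^j(x)\|_w^{1/D^j}$. This function is homogeneous of degree $1$ and satisfies $\|F(x)\|_{F,w} = \|x\|_{F,w}^D$. There are constants $R_v \geqslant 1$, equal to $1$ at good places, such that
\begin{equation} \label{E:compare}
  R_v^{-1}\|x\|_w \leqslant \|x\|_{F,w} \leqslant R_v \|x\|_w \qquad (w \mid v).
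\end{equation}
The canonical height of the point $P$ with coordinates $x$ is
\[
  \hh(P) = \hh_f(P) = \int \log \|x\|_{F,w}\,d\mu.
\]
It is non-negative and Galois invariant, it satisfies $\hh(f(P)) = D\hh(P)$, and it does not change when $f$ is replaced by an iterate (see \cite{CallSilverman}, \cite[Chs.~3, 5]{SilvermanADS}).

\subsection{Taylor expansions and Cartier operators} \label{SS:cartier}
Fix $b \in K \setminus K^p$. We say that $b$ is \emph{regular} at $v$ if $b-c$ is a uniformizer at $v$ for some $c\in k$. This holds for almost all $v$. \emph{From now on $S$ is any finite set of places of $K$ outside of which $F$ is good and $b$ is regular.} Given a good place, we can choose $b$ and $S$ so that $S$ does not contain it. We write $w \nmid S$ if $w$ lies above a place outside $S$.

Since $K/k(b)$ is separable, there is a unique $k$-algebra homomorphism $\Theta\colon K \to K[[T]]$ with $\Theta(b)=b+T$ and $\Theta(a) \equiv a \bmod T$. By the implicit function theorem, each $\Theta(a)$ has positive radius of convergence at every place. If $b$ is regular at $v$, then $\Theta$ is induced by the substitution $b \mapsto b+T$ in $k((b-c))$, and so $\Theta(\cO_v) \subseteq \cO_v[[T]]$. For $s \in K[X]$ we write $s^{\Theta}$ for the result of applying $\Theta$ to the coefficients.

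Let $q$ be a power of $p$. Each $s \in K[X]$ has a unique expression
\[
  s = \sum_{l,I} b^l X^I s_{l,I}^q, \qquad 0 \leqslant l, I_0, \dots, I_N < q, \quad s_{l,I} \in K[X].
\]
Let $\cC_q(s)$ be the component $s_{l,I}$ for which all indices equal $q-1$. The operator $\cC_q$ is additive and satisfies $\cC_q(a^q s) = a\,\cC_q(s)$ for $a \in K$. It maps $K[X]_{qn+(N+1)(q-1)}$ onto $K[X]_n$, because it sends $(bX_0\cdots X_N)^{q-1}t^q$ to $t$.

\begin{lemma} \label{L:coefficient}
Let $s \in K[X]$ and $x \in \oK^{N+1}$, and let $U=(U_0, \dots, U_N)$ be variables. The coefficient of $(TU_0\cdots U_N)^{q-1}$ in $s^{\Theta}(x+U) \in \oK[[T,U]]$ is $\cC_q(s)(x)^q$.
\end{lemma}

\begin{proof}
Modulo $(T^q, U_0^q, \dots, U_N^q)$ we have
\[
  s^{\Theta}(x+U) \equiv \sum_{l,I} (b+T)^l (x+U)^I s_{l,I}(x)^q.
\]
The monomial in question occurs only in the term whose indices all equal $q-1$.
\end{proof}

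\subsection{Discriminants} \label{SS:disc}
For finite separable extensions $M \supseteq E \supseteq K$, let $\fd_{M/E}$ be the discriminant divisor, and put
\[
  \delta(M/E) = \frac{1}{[M:K]} \sum_{u \nmid S} \ord_u (\fd_{M/E}),
\]
where $u$ runs through the places of $E$. The tower formula for discriminants says that $\delta(M/K) = \delta(M/E) + \delta(E/K)$. In particular $\delta(M/K)=\delta(E/K)$ if $M/E$ is unramified outside $S$. For a separable point $P$ we write
\[
  \delta(P) = \delta(K(P)/K), \qquad d_S(P) = [K_S(P):K_S] \leqslant [K(P):K].
\]

\section{Forms of bounded size} \label{S:Forms}

\subsection{Products of iterates}
We begin with a spanning set in which the number of factors is logarithmic in the degree.

\begin{lemma}[{cf.~Baker \cite{Baker}, Looper \cite{Looper}}] \label{L:products}
There is an integer $\nu \geqslant 1$ such that, for every $m \geqslant 1$, the space $K[X]_m$ is spanned over $K$ by products
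\[
  \prod_{j=0}^{J} M_j(F^j(X)),
\]
in which $J \leqslant \log_D m$ and each $M_j$ is a monomial of degree at most $\nu$.
\end{lemma}

\begin{proof}
Choose $\nu$ so that the ideal $(F_0, \dots, F_N)$ contains all forms of degree greater than $\nu$. By induction on $m$, every form of degree $m$ is a sum of terms $M(X)\, t(F(X))$, where $M$ is a monomial of degree at most $\nu$ and $t$ is a form of degree $(m-\deg M)/D$. We apply this to each $t$ and continue. After $j$ steps the remaining forms have degree at most $m/D^j$, so they are constant once $j > \log_D m$.
\end{proof}

\subsection{Removing the logarithm}
The constants in the next proposition are independent of the degree $n$.

\begin{proposition} \label{P:bounded}
There are constants $\kappa_v \geqslant 0$, with $\kappa_v=0$ for $v \notin S$, such that for every $n \geqslant 0$ the space $K[X]_n$ is spanned over $K$ by forms $t$ satisfying
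\begin{equation} \label{E:bounded}
  |t(x)|_w \leqslant \exp(\kappa_v)\, \|x\|_{F,w}^n
\end{equation}
for all places $v$, all $w \mid v$, and all $x \in \oK^{N+1}$. The coefficients of these forms are integral outside $S$.
\end{proposition}

\begin{proof}
Fix $w \mid v$ and write $R=R_v$. For $0<\rho\leqslant 1$, define on $\oK[[T,U]]$
\[
  \Bigl\| \sum c_{l,I} T^l U^I \Bigr\|_{\rho} = \sup_{l,I} |c_{l,I}|_w\, \rho^{l+|I|}.
\]
On the subring where it is finite, this is an ultrametric and submultiplicative norm. Let $H$ be $R^D$ times the maximum of $1$ and the absolute values of the coefficients of $F$. As $Q>1$, we can choose $0<\varepsilon\leqslant 1$ with $H\varepsilon^Q \leqslant \varepsilon$. We then choose $0<\rho \leqslant \varepsilon$ so that
\[
  R^D\, \|\Theta(a)-a\|_\rho \leqslant \varepsilon
\]
for each coefficient $a$ of $F$. These choices depend only on $v$, and for $v \notin S$ we take $\varepsilon=\rho=1$. We define $\kappa_v$ by
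\[
  \exp(\kappa_v) = \rho^{-(N+2)}\, R\, \max\{1,|b|_v\}.
\]
Thus $\kappa_v=0$ for $v \notin S$.

Suppose that $\|x\|_{F,w} \leqslant 1$. Put $x_j = F^j(x)$ and $y_j = (F^{\Theta})^j(x+U)$. By \eqref{E:compare} we have $\|x_j\|_w \leqslant R$ for all $j$. We claim that
\begin{equation} \label{E:shadow}
  \|y_j - x_j\|_\rho \leqslant \varepsilon \qquad (j \geqslant 0).
\end{equation}
This is clear for $j=0$. If it holds for $j$, then $\|y_j\|_\rho \leqslant R$. Taking powers coordinatewise, we have
\[
  y_{j+1}-x_{j+1} = (F^{\Theta}-F)(y_j) + \bigl( G(y_j^Q) - G(x_j^Q) \bigr).
\]
The first term has norm at most $\varepsilon$ by the choice of $\rho$. The second has norm at most $H\|(y_j-x_j)^Q\|_\rho \leqslant H\varepsilon^Q \leqslant \varepsilon$. This proves \eqref{E:shadow}.

Given $n$, choose a power $q>1$ of $p$ so large that $m = qn+(N+1)(q-1)$ satisfies $\nu(1+\log_D m) \leqslant q$. This choice is independent of $v$. Consider the forms
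\[
  s = b^l \prod_{j=0}^J M_j(F^j(X)) \in K[X]_m, \qquad 0 \leqslant l<q,
\]
with products as in Lemma~\ref{L:products}. They span $K[X]_m$ over $K^q$, so the forms $t = \cC_q(s)$ span $K[X]_n$ over $K$. Since $\Theta$ is a ring homomorphism, $s^{\Theta}(x+U) = (b+T)^l \prod_j M_j(y_j)$. By \eqref{E:shadow},
\[
  \|s^{\Theta}(x+U)\|_\rho \leqslant \max\{1,|b|_v\}^q\, R^{\nu(J+1)} \leqslant \max\{1,|b|_v\}^q\, R^q.
\]
Lemma~\ref{L:coefficient} shows that the left side is at least $|t(x)|_w^q\, \rho^{(N+2)(q-1)}$. Taking $q$-th roots gives $|t(x)|_w \leqslant \exp(\kappa_v)$.

Inequality \eqref{E:bounded} now follows by homogeneity, because the value group of $w$ is dense. For $v \notin S$ it says that $t$ is bounded by $1$ on the unit polydisc. The residue field is infinite, so the coefficients of $t$ lie in $\cO_v$.
\end{proof}

We fix a constant $\kappa \geqslant \max\{1, \sum_v \kappa_v\}$.

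\subsection{A determinant inequality}
Let $\Sigma = \{P_1, \dots, P_m\}$ be a set of $m$ distinct points of $\PP^N(\oK)$. Using products of linear forms, we see that forms of degree $m-1$ take arbitrary prescribed values on coordinate vectors $x_1, \dots, x_m$ of these points. For $w \nmid S$ put
\[
  I_w(\Sigma) = \min \bigl( -\log |\det (t_i(x_j))|_w \bigr) \geqslant 0.
\]
Here the $x_j$ are normalized at $w$, and the minimum is over forms $t_1, \dots, t_m$ of degree $m-1$ with $w$-integral coefficients. It is attained on monomials.

\begin{proposition} \label{P:determinant}
For every such set $\Sigma$,
\[
  \frac{1}{m}\int_{w \nmid S} I_w(\Sigma)\,d\mu \leqslant \kappa + \sum_{j=1}^m \hh(P_j).
\]
\end{proposition}

\begin{proof}
Fix coordinate vectors $x_j$. Among the forms of degree $m-1$ given by Proposition~\ref{P:bounded}, choose $t_1, \dots, t_m$ with $\Delta = \det(t_i(x_j)) \neq 0$. The quantity
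\[
  \lambda_w = \log|\Delta|_w - (m-1) \sum_j \log \|x_j\|_{F,w}
\]
does not change when the $x_j$ are rescaled. Hence $\lambda_w \leqslant -I_w(\Sigma)$ for $w \nmid S$. For $w$ above $v \in S$, the bound \eqref{E:bounded} and the ultrametric inequality give $\lambda_w \leqslant m\kappa_v$. The product formula gives $\int \lambda_w\,d\mu = -(m-1)\sum_j \hh(P_j)$, and the result follows.
\end{proof}

\section{Heights and ramification} \label{S:Ramification}

\subsection{Frobenius orders}
Let $E/K$ be a finite separable extension, let $u$ be a place of $E$, and let $q$ be a power of $p$. For a finite separable extension $L/E$, let $\cO_L$ be the integral closure of $\cO_u$ in $L$. It is a principal ideal domain with finitely many maximal ideals. Let $\cO_L^{[q]}$ be the $\cO_u$-span of the $q$-th powers in $\cO_L$. This is a subring. If $\beta_1, \dots, \beta_m$ is an $\cO_u$-basis of $\cO_L$, then $\beta_1^q, \dots, \beta_m^q$ span $\cO_L^{[q]}$.

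The next lemma is what allows the degree of a point to drop along its orbit.

\begin{lemma} \label{L:descent}
If $E \subseteq M \subseteq L$, then $\cO_L^{[q]} \cap M = \cO_M^{[q]}$.
\end{lemma}

\begin{proof}
The $\cO_M$-module $\cO_L/\cO_M$ is torsion-free, so $\cO_L$ has an $\cO_M$-basis $\gamma_1=1, \gamma_2, \dots, \gamma_r$. Then $\cO_L^{[q]} = \sum_i \cO_M^{[q]}\gamma_i^q$. Since $L/M$ is separable, the $\gamma_i^q$ are linearly independent over $M$, and the lemma follows.
\end{proof}

\begin{lemma} \label{L:coordinates}
Suppose that $u \nmid S$. Let $P \in \PP^N(\Ks)$ and $j \geqslant 0$, and put $q=Q^j$ and $M=E(f^j(P))$. Then $f^j(P)$ has a coordinate vector with entries in $\cO_M^{[q]}$ that is normalized at every place above $u$.
\end{lemma}

\begin{proof}
Let $L=E(P)$, and choose coordinates $x \in \cO_L^{N+1}$ for $P$ that generate the unit ideal. The entries of $F^j(x)$ also generate the unit ideal, and they lie in $\cO_L^{[q]}$ by \eqref{E:insep}. As $k$ is infinite, there is a linear form $\ell$ over $k$ such that $a = \ell(F^j(x))$ is a unit of $\cO_L$. Then $a^{-1} = a^{q-1}(a^{-1})^q$ lies in $\cO_L^{[q]}$. The entries of $a^{-1}F^j(x)$ thus lie both in $\cO_L^{[q]}$ and in $M$, and Lemma~\ref{L:descent} applies.
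\end{proof}

\subsection{The ramification inequality}

\begin{theorem} \label{T:ramification}
Let $f$, $S$, and $\kappa$ be as in \S\ref{S:Notation} and \S\ref{S:Forms}. For all $P \in \PP^N(\Ks)$ and $j \geqslant 0$,
\[
  Q^j\, \delta(f^j(P)) \leqslant 2\kappa + 2D^j\, d_S(P)\, \hh(P).
\]
\end{theorem}

\begin{proof}
Put $P'=f^j(P)$ and $q=Q^j$. Choose a finite extension $E$ of $K$ inside $K_S$ such that $M=E(P')$ has degree $m=d_S(P')$ over $E$. Then $m \leqslant d_S(P)$. Both $E/K$ and $M/K(P')$ are unramified outside $S$, so $\delta(M/E) = \delta(P')$. Let $\sigma_1, \dots, \sigma_m$ be the $E$-embeddings of $M$ into $\oK$, and let $\Sigma = \{\sigma_1P', \dots, \sigma_m P'\}$.

Let $w \nmid S$ lie above the place $u$ of $E$. Take the coordinate vector $y$ of $P'$ given by Lemma~\ref{L:coordinates}, and an $\cO_u$-basis $\beta_1, \dots, \beta_m$ of $\cO_M$. Each $\sigma_l y$ is normalized at $w$, and each monomial in $y$ is an $\cO_u$-linear combination of the $\beta_i^q$. Hence, for any form $t$ with $w$-integral coefficients, the vector $(t(\sigma_l y))_l$ is a $w$-integral combination of the vectors $(\sigma_l \beta_i^q)_l$. Since $\det(\sigma_l\beta_i^q) = \det(\sigma_l \beta_i)^q$, we obtain
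\[
  I_w(\Sigma) \geqslant -q \log |\det(\sigma_l\beta_i)|_w.
\]
The square of the last determinant generates $\fd_{M/E}$ at $u$. Therefore
\[
  \int_{w \nmid S} I_w(\Sigma)\,d\mu \geqslant \frac{q}{2[E:K]} \sum_{u \nmid S} \ord_u(\fd_{M/E}) = \frac{qm}{2}\,\delta(P').
\]
Proposition~\ref{P:determinant} now gives $q\,\delta(P')/2 \leqslant \kappa + mD^j\hh(P)$.
\end{proof}

\begin{corollary} \label{C:ramified}
Put $\gamma = \log D/\log Q \geqslant 1$. Let $P \in \PP^N(\Ks)$ and $\eta>0$, and suppose that $\delta(f^j(P)) \geqslant \eta$ for the least $j \geqslant 0$ with $Q^j\eta \geqslant 4\kappa$. Then
\[
  \hh(P) \geqslant \frac{(4\kappa Q)^{1-\gamma}}{4}\cdot \frac{\min\{\eta,\eta^{\gamma}\}}{d_S(P)}.
\]
\end{corollary}

\begin{proof}
Theorem~\ref{T:ramification} gives $4d_S(P)\hh(P) \geqslant \eta\, Q^j/D^j = \eta\,(Q^j)^{1-\gamma}$. By the minimality of $j$, we have $Q^j \leqslant \max\{1, 4\kappa Q/\eta\}$.
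\end{proof}

\section{Proof of the Lehmer inequality} \label{S:Lehmer}

In this section $K_0$ is a global function field, $k$ is an algebraic closure of its constant field, and $K=kK_0$. We assume that $F$ has coefficients in $K_0$, and that there is a place $\fp$ of $K_0$ at which these coefficients are integral and
\begin{equation} \label{E:frobenius}
  F_i \equiv X_i^D \pmod{\fp} \qquad (0 \leqslant i \leqslant N),
\end{equation}
with $D$ a power of $p$. After replacing $f$ by an iterate, $D$ is a power of the cardinality of the residue field $\FF_\fp$. We fix a place $v$ of $K$ above $\fp$, and choose $b$ and $S$ so that $v \notin S$.

The height $\hh$ is invariant under $\Gamma = \Gal(\Ks/K_0)$. By Northcott's theorem for $K_0$, it vanishes only at preperiodic points.

\subsection{Separable points}

\begin{theorem} \label{T:separable}
Let $f\colon \PP^N \to \PP^N$ satisfy \eqref{E:insep} and \eqref{E:frobenius}. There is $c_1>0$ such that $[K_0(P):K_0]\,\hh(P) \geqslant c_1$ for every non-preperiodic $P \in \PP^N(\Ks)$.
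\end{theorem}

\begin{proof}
Fix $j$ with $Q^j \geqslant 8D^N(\kappa+1)$. We show that $c_1 = D^{-2j-1}$ works. Put $d=[K_0(P):K_0]$, and let $\Sigma_0$ be the $\Gamma$-orbit of $f^j(P)$.

Suppose first that some point of $\Sigma_0$ has $\delta \geqslant 1/4$. We apply Theorem~\ref{T:ramification} to the corresponding conjugate of $P$ and find
\[
  2\kappa+2 \leqslant Q^j/4 \leqslant 2\kappa + 2D^j d\,\hh(P).
\]
Thus $d\,\hh(P) \geqslant D^{-j}$.

Now suppose that $\delta(y)<1/4$ for all $y \in \Sigma_0$. For $M=K(y)$, and with $u$ running through the places of $M$ above $v$, we have
\[
  \sum_{e(u/v)>1} e(u/v) \leqslant 2\sum_{u} \bigl(e(u/v)-1\bigr) \leqslant 2\ord_v(\fd_{M/K}) < \frac{[M:K]}{2}.
\]
Fix a place $w$ of $\oK$ above $v$. Exactly $e(u/v)$ of the $K$-embeddings of $M$ pull $w$ back to $u$. Since $\Sigma_0$ is a union of $\Gal(\Ks/K)$-orbits, at least half of its points are defined over the inertia field $K^{w} \subseteq \Ks$ of $w$.

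Put $\Sigma_1 = f^j(\Sigma_0)$ and $\Sigma_2 = f^{j+1}(\Sigma_0)$. These are $\Gamma$-orbits, and they are disjoint because their points have different heights. Let $\Sigma = \Sigma_1 \cup \Sigma_2$ and $m=|\Sigma|$. The fibers of $f$ have at most $D^N$ points, so
\[
  m \leqslant 2d, \qquad m \leqslant 2D^N |\Sigma_2|.
\]

Choose $\sigma \in \Gamma$ that fixes $w$ and induces the $D$-th power map on its residue field. Then $\sigma$ preserves $K^{w}$. Let $y \in \Sigma_0$ be defined over $K^{w}$, and let $x$ be a normalized coordinate vector for $y$ over this field. By \eqref{E:frobenius}, the vectors $F(x)$ and $\sigma x$ have the same reduction. The fields $K^{w}$ and $K$ have the same value group, so $\|F(x)-\sigma x\|_w \leqslant \exp(-1)$. By \eqref{E:contract},
\begin{equation} \label{E:close}
  \|F^{j+1}(x) - F^j(\sigma x)\|_w \leqslant \exp(-Q^j).
\end{equation}
Here $F^{j+1}(x)$ is a normalized vector for the point $f^{j+1}(y)$ of $\Sigma_2$, and $F^j(\sigma x)$ is a normalized vector for a point of $\Sigma_1$.

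The map $f^{j+1}\colon \Sigma_0 \to \Sigma_2$ is $\Gamma$-equivariant, so its fibers all have the same size. Hence at least half of the points of $\Sigma_2$ occur in an inequality \eqref{E:close}. Consider any determinant appearing in the definition of $I_w(\Sigma)$. From the column of each such point we subtract a unit multiple of the column of the nearby point of $\Sigma_1$, which makes its entries at most $\exp(-Q^j)$ in absolute value. The columns belonging to $\Sigma_1$ are not changed. Thus
\[
  I_w(\Sigma) \geqslant \frac{Q^j|\Sigma_2|}{2} \geqslant \frac{Q^j m}{4D^N} \geqslant 2(\kappa+1)m.
\]
This holds for every $w \mid v$, and these places have total mass $1$. Proposition~\ref{P:determinant} gives
\[
  2(\kappa+1) \leqslant \kappa + 2d\, D^{2j+1}\hh(P),
\]
and so $d\,\hh(P) \geqslant D^{-2j-1}$.
\end{proof}

\subsection{Inseparable points}
From now on $N=1$. For an inseparable point the discriminant is not available, and we use instead the singularities of the curve that the point defines in $B \times \PP^1$. This is where we need the forms of Proposition~\ref{P:bounded} to have coefficients in $K$.

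\begin{proposition} \label{P:cusps}
Let $y \in \PP^1(\oK)$, let $M=K(y)$ and $m=[M:K]$, and let $\Lambda \geqslant 1$ be an integer. Suppose that, for each place $u$ of $M$ above $v$, we have $e(u/v) \geqslant 2$ and $y$ is congruent modulo $\fm_u^{\Lambda}$ to a point of $\PP^1(k)$. Then
\[
  \Lambda/4 - 1 \leqslant \kappa + g + m\,\hh(y).
\]
\end{proposition}

\begin{proof}
Choose independent linear forms $\ell$, $\ell'$ over $k$ such that $\ell$ vanishes at none of the reductions of $y$ at the places above $v$. Let $x$ be the coordinate vector of $y$ with $\ell(x)=1$, and put $z=\ell'(x)$. Then $M=K(z)$, and $x$ is normalized at all places above $v$. The values at $x$ of the forms of degree $m-1$ are the polynomials in $z$ of degree less than $m$. We can therefore choose $t_1, \dots, t_m \in K[X]_{m-1}$ as in Proposition~\ref{P:bounded} so that the $t_i(x)$ form a $K$-basis of $M$.

Let $C$ be the smooth projective curve with function field $M$, and let $\pi\colon C \to B$ be the associated finite morphism. Define a divisor $\fD = \sum_u a_u u$ on $C$ by
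\[
  a_u = \bigl\lfloor e(u/\pi(u))\, \bigl( \kappa_{\pi(u)} + (m-1)\log\|x\|_{F,u} \bigr) \bigr\rfloor.
\]
Then $\deg \fD \leqslant m\kappa + m(m-1)\hh(y)$, and $a_u=0$ for $u \mid v$. By \eqref{E:bounded}, each $t_i(x)$ is a global section of $\cO_C(\fD)$. These sections define an injection $\cO_B^{\oplus m} \to \pi_*\cO_C(\fD)$ of vector bundles of rank $m$. By the Riemann--Roch theorem, its cokernel has length
\begin{equation} \label{E:length}
  \chi(\cO_C(\fD)) - m\chi(\cO_B) \leqslant \deg \fD + 1 - m(1-g) \leqslant m\bigl(\kappa+g+m\,\hh(y)\bigr).
\end{equation}

We bound this length from below at $v$. The completed stalk of $\pi_*\cO_C(\fD)$ is $\prod_{u \mid v} \widehat{\cO}_u$, and each $t_i(x)$ lies in $\cO_v[z]$. The cokernel therefore surjects onto
\[
  \prod_{u \mid v} \widehat{\cO}_u \big/ \widehat{\cO}_v[z].
\]
Fix $u$ and put $e=e(u/v)$. The ring $\widehat{\cO}_u$ is free of rank $e$ over $\widehat{\cO}_v$. Choose $c \in k$ with $z-c \in \fm_u^\Lambda$. By the Cayley--Hamilton theorem, the subring $\widehat{\cO}_v[z]$ is spanned by the powers $(z-c)^i$ with $0 \leqslant i<e$. The $i$-th of these lies in $\fm_v^{\lfloor i\Lambda/e \rfloor}\widehat{\cO}_u$. Taking a determinant, we see that the quotient at $u$ has length at least
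\[
  \sum_{i=0}^{e-1} \Bigl\lfloor \frac{i\Lambda}{e} \Bigr\rfloor \geqslant \frac{\Lambda(e-1)}{2} - e \geqslant e\Bigl(\frac{\Lambda}{4}-1\Bigr).
\]
Summing over $u \mid v$ gives $m(\Lambda/4-1)$, and comparison with \eqref{E:length} finishes the proof.
\end{proof}

\subsection{Completion of the proof}

\begin{theorem} \label{T:lehmer}
Let $K_0$ be a global function field, and let $f \in K_0(x)$ have degree at least $2$. Suppose that \textup{(i)} $f'=0$, and \textup{(ii)} at some place of $K_0$ the map $f$ has good reduction and the reduced map is purely inseparable. Then there is $c>0$ such that
\[
  \hh_f(P) \geqslant \frac{c}{[K_0(P):K_0]}
\]
for every non-preperiodic point $P \in \PP^1(\oK_0)$.
\end{theorem}

\begin{proof}
By (i), every lift of $f$ satisfies \eqref{E:insep} with $Q=p$. Let $\fp$ be the place in (ii). The reduced map is a power of Frobenius followed by an element of $\PGL_2(\FF_\fp)$. This group is finite and is centralized by a power of Frobenius, so some iterate of the reduced map is itself a power of Frobenius. After passing to an iterate and scaling the lift, we are in the situation of \eqref{E:frobenius}.

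Fix an integer $\Lambda \geqslant 4(\kappa+g+2)$ and an integer $j_0$ with $Q^{j_0} \geqslant \Lambda$. For $i \geqslant 0$ put
\[
  H_i = [K_0(f^i(P)):K_0]\, \hh(f^i(P)).
\]
We must bound $H_0$ from below. We have $H_{i+1} \leqslant DH_i$, and $H_i \geqslant D^i\hh(P)$ tends to infinity. Let $j$ be the least index with $H_j \geqslant \Lambda H_0$. This index may be arbitrarily large, but
\begin{equation} \label{E:stop}
  \Lambda H_0 \leqslant H_j \leqslant D\Lambda H_0.
\end{equation}
Put $y=f^j(P)$, $L=K(P)$, and $M=K(y)$.

Suppose that the inseparable degree of $M/K$ is less than $\Lambda$. Then the $Q^{j_0}$-th powers of the elements of $M$ are separable over $K$, so $f^{j_0}(y)$ is a separable point. By Theorem~\ref{T:separable} and \eqref{E:stop},
\[
  c_1 \leqslant H_{j+j_0} \leqslant D^{j_0+1}\Lambda H_0.
\]

Suppose instead that the inseparable degree is at least $\Lambda$. A purely inseparable extension of function fields over $k$ is totally ramified everywhere, so $e(u/v) \geqslant \Lambda$ for each place $u$ of $M$ above $v$. Let $u'$ be a place of $L$ above such a place $u$. The first inequality in \eqref{E:stop} gives
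\[
  e(u'/u) \leqslant [L:M] \leqslant [K_0(P):K_0(y)] = \frac{D^jH_0}{H_j} \leqslant \frac{D^j}{\Lambda}.
\]
Let $x \in L^2$ be a coordinate vector for $P$ normalized at $u'$, with reduction $\bar{x} \in k^2$. Taking powers coordinatewise and using \eqref{E:frobenius}, we have
\[
  F^j(x) \equiv x^{D^j} \pmod{\fm_v\cO_{u'}}, \qquad x^{D^j} \equiv \bar{x}^{D^j} \pmod{\fm_{u'}^{D^j}}.
\]
In the normalized valuation of $u$, the point $y$ is thus congruent to a point of $\PP^1(k)$ to order at least
\[
  \min\bigl\{ e(u/v),\ D^j/e(u'/u) \bigr\} \geqslant \Lambda.
\]
Proposition~\ref{P:cusps} and the choice of $\Lambda$ show that $[M:K]\,\hh(y) \geqslant 1$. Hence $H_j \geqslant 1$, and \eqref{E:stop} gives $H_0 \geqslant 1/(D\Lambda)$.

The theorem therefore holds with $c = \min\{c_1D^{-j_0},1\}/(D\Lambda)$.
\end{proof}

\section{Applications and examples} \label{S:Applications}

\subsection{Polynomials} \label{SS:examples}
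Let $K_0$ be a global function field with constant field $\FF$. Let $D$ be a power of $p$, let $h \in \FF[x]$ satisfy $0<p\deg h<D$, and let $a \in K_0 \setminus \FF$. The polynomial
\[
  f(x) = x^D + a\,h(x^p)
\]
reduces to $x^D$ at any zero of $a$. By Theorem~\ref{T:lehmer} it satisfies the dynamical Lehmer conjecture.

For instance, take $f(x)=x^9+tx^6$ over $\FF_3(t)$. At the place $t=\infty$, its filled Julia set contains both $0$ and $-t^{1/3}$, and so it is not a disc of radius $1$. Since $f$ is monic, it does not have potentially good reduction there. In particular $f$ is not isotrivial.

\subsection{Abelian varieties}
We return to an arbitrary algebraically closed field $k$ of characteristic $p$.

\begin{theorem} \label{T:abelian}
Let $A$ be an abelian variety over $K$, and let $\hh$ be the N\'eron--Tate height of a symmetric ample line bundle $\cL_0$. There are a finite set $S$ of places and $c>0$ such that, for all $P \in A(\Ks)$,
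\[
  \hh(P) \geqslant c\cdot \frac{\min\{\delta(P),\delta(P)^2\}}{[K_S(P):K_S]}.
\]
\end{theorem}

\begin{proof}
Factor $[p] = V \circ \Fr$ through the Frobenius twist $A^{(p)}$. The line bundle $V^*\cL_0 \otimes (\cL_0^{(p)})^{-p}$ has trivial pullback under the isogeny $\Fr$, so it is algebraically equivalent to zero. It is also symmetric, so its square is trivial. Hence every even power $\cL$ of $\cL_0$ satisfies $V^*\cL \cong (\cL^{(p)})^{p}$.

We take the power so large that $\cL$ embeds $A$ in $\PP^N$ as a projectively normal variety cut out by quadrics~\cite{Mumford}. The same is then true of $A^{(p)}$. Thus $V$ is given by forms $G_0, \dots, G_N$ of degree $p$ with no common zero on $A^{(p)}$.

Following Fakhruddin~\cite[\S 2]{Fakhruddin}, we add to each $G_i$ in turn a general form of degree $p$ vanishing on $A^{(p)}$. Such forms have no base point outside $A^{(p)}$, and $K$ is infinite. Each step therefore lowers the dimension of the common zero locus outside $A^{(p)}$, and after $N+1$ steps that locus is empty. Now $F(X)=G(X_0^p, \dots, X_N^p)$ defines an endomorphism $f$ of $\PP^N$ that extends $[p]$, with $Q=p$ and $D=p^2$. The restriction of $\hh_f$ to $A$ is a fixed positive multiple of $\hh$.

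Next factor $[p] = \beta \circ \alpha$, where $\alpha$ is the quotient by the identity component of $A[p]$. The isogeny $\alpha$ is radicial and $\beta$ is \'etale. Enlarge $S$ so that $\beta$ extends to a finite \'etale morphism of abelian schemes over $B \setminus S$. If $P$ is separable, then $K(P) = K(\alpha(P))$, and this field is unramified over $K([p]P)$ outside $S$. By \S\ref{SS:disc}, $\delta([p^j]P)=\delta(P)$ for all $j$. The theorem follows from Corollary~\ref{C:ramified} with $\gamma=2$.
\end{proof}

\subsection{Drinfeld modules of special characteristic}

\begin{theorem} \label{T:drinfeld}
Let $\phi$ be a Drinfeld module over $K$ of special characteristic, rank $r$, and height $h$, and let $\hh_\phi$ be its canonical height. There are a finite set $S$ of places and $c>0$ such that, for all $\alpha \in \Ks$,
\[
  \hh_\phi(\alpha) \geqslant c\cdot \frac{\min\{1,\delta(\alpha)\}^{r/h}}{[K(\alpha):K]}.
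\]
\end{theorem}

\begin{proof}
Let $a$ generate a positive power of the characteristic ideal, and let $|a|$ be its norm. The polynomial $f=\phi_a$ has degree $D=|a|^r$, and $f(x)=\psi(x^Q)$, where $Q=|a|^h$ and $\psi$ is a separable additive polynomial. We have $\hh_\phi=\hh_f$ (see~\cite{Denis}). Take the lift $F=(X_0^D, X_0^Df(X_1/X_0))$, and enlarge $S$ so that the constant $\psi'$ is a unit outside $S$.

We have $\|(1,\alpha)\|_{F,w} \geqslant 1$ for every $w$. If $\alpha$ has a pole at a place not above $S$, that place alone contributes at least $1/[K(\alpha):K]$ to the height, and we are done.

Otherwise all the $f^j(\alpha)$ are integral outside $S$. The field $K(\alpha)=K(\alpha^Q)$ is generated over $K(f(\alpha))$ by a root of $\psi(x)-f(\alpha)$. Outside $S$ this polynomial has integral coefficients, and its leading coefficient and derivative are units. The extension is therefore unramified outside $S$. Thus $\delta(f^j(\alpha))=\delta(\alpha)$ for all $j$, and Corollary~\ref{C:ramified} applies with $\gamma=r/h$.
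\end{proof}

\begin{remark}
(a) Suppose that a place $v \notin S$ ramifies in $K(P)$ with $e(u/v)>1$ for every $u \mid v$. Then $\delta(P) \geqslant 1/2$. Theorems~\ref{T:abelian} and~\ref{T:drinfeld} thus give $\hh(P) \geqslant c/[K(P):K]$, with a single constant $c$, for all points that generate a Galois extension ramified somewhere outside $S$. The same holds for separable points whose field is defined by an Eisenstein polynomial of degree at least $2$ at a place outside $S$.

(b) The dependence on the degree in Theorem~\ref{T:drinfeld} is optimal. Fix $\alpha_0$ with $\delta(\alpha_0)>0$, and let $\phi_a(\alpha)=\alpha_0$ with $a$ prime to the characteristic ideal. Then $\alpha$ is separable and $\delta(\alpha) \geqslant \delta(\alpha_0)$. As $|a| \to \infty$, the height of $\alpha$ tends to $0$, while
\[
  [K(\alpha):K]\,\hh_\phi(\alpha) \leqslant [K(\alpha_0):K]\,\hh_\phi(\alpha_0).
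\]
\end{remark}

\end{document}
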